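\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ew}{\varepsilon}
\newcommand{\tr}[2]{\xrightarrow{\,#1\,\mid\,#2\,}}
\DeclareMathOperator{\out}{out}

\title{Decomposing $k$-valued transducers\\
       by a subset construction with variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Weber's theorem states that a $k$-valued transducer is equivalent to a
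  union of $k$ unambiguous ones. We prove it by a subset construction in
  which prefixes of the outputs are replaced by variables. The proof is
  short and self-contained, and needs neither pumping nor a bound on the
  lag between computations. For a real-time transducer with $n$ states, it
  gives components with $2^{O(nk\log(k+1))}$ states, where the bound of
  Sakarovitch and de~Souza is doubly exponential in~$k$. Their morphic
  decomposition theorem follows from the same construction.
\end{abstract}

\section{Introduction}
\label{s.intro}

A transducer is $k$-valued if it has at most $k$ outputs on each input word.
Much of the theory of functional transducers, the case $k=1$, extends to
them. In particular, $k$-valuedness is decidable (Gurari and
Ibarra~\cite{GI83}), and so is the equivalence of two $k$-valued transducers
(Culik and Karhum\"aki~\cite{CK86}). The link between the two classes is
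Weber's decomposition theorem~\cite{Weber96}, which we prove here with a new
bound on the size.

\begin{theorem}
  \label{t.main}
  From a $k$-valued transducer $\Tc$ one can compute $k$ unambiguous, hence
  functional, transducers whose union is equivalent to $\Tc$. If $\Tc$ is
  real-time and has $n$ states, each of them has at most
  $kn\,(k^{2k}+1)^n$ states.
\end{theorem}

Weber's components have doubly exponential size. Sakarovitch and
de~Souza~\cite{SdS08,SdS10} gave a more transparent proof, with components
of single exponential size for fixed $k$. It has three steps. A lemma of
Weber shows that among $k+1$ successful computations with a common input,
two have the same output and stay within a bounded lag of each other. A first
covering then discards every computation which is that close to a
lexicographically smaller one, so that at most $k$ remain for each input. A
second covering separates those which remain. The later extensions to
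automata weighted in certain groups~\cite{FGR14} and to streaming string
transducers~\cite{FJLMPW25} follow the same plan.

Our proof uses none of these steps. It also gives, with almost no further
work, the following theorem of~\cite{SdS08}, which answered a question of
Weber and required there a second bound on lags and a further product
construction. We write $|\Sc|$ for the relation realised by $\Sc$, and we
compose maps and relations from left to right.

\begin{theorem}
  \label{t.morphic}
  Let $\Sc$ be a transducer from $A^*$ to $D^*$ with finitely many outputs on
  each input, and let $\theta\colon D^*\to B^*$ be a morphism for which
  $|\Sc|\theta$ is $k$-valued. One can compute transducers
  $\Sc_1,\dots,\Sc_k$ whose union is equivalent to $\Sc$ and such that each
  $|\Sc_j|\theta$ is a function. If $\Sc$ is real-time and has $n$ states,
  each $\Sc_j$ has at most $kn\,(k^{2k}+1)^n$ states.
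\end{theorem}

The idea is as follows. After reading a word, a transducer is in a
\emph{configuration}: a finite set of pairs, each made of an output and a
state. In general there are infinitely many configurations. We describe them
by \emph{patterns}, such as $\{(x,p),(xb,q),(y,r)\}$, where the variables $x$
and $y$ stand for arbitrary words. This pattern records that the output at
$q$ is the output at $p$ followed by the letter $b$, and says nothing about
the output at~$r$.

In Section~\ref{s.patterns} we build a finite family of patterns which is
closed, up to substitution, under the reading of letters, and in which no
pattern has more than $k$ distinct words at final states. We start from
patterns which record no relation at all. When a pattern leads to $k+1$
formally distinct outputs, two of them must in fact be equal, and we branch
on the possible pairs. \emph{In each branch, the equality eliminates a
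variable.} Since there are only $kn$ variables, the process stops. This is
the whole finiteness argument.

In Section~\ref{s.dec} we read the decomposition off this family. The
patterns are the states of a deterministic automaton, and the $j$-th
component keeps the computations which end at the $j$-th formal output of
the last pattern.

Several of the ingredients have antecedents. Patterns with one variable
correspond to the states of the usual subset construction for sequential
functions (see~\cite{Saka09}). Partial information on the differences between
$k+1$ outputs is used by Sakarovitch and de~Souza~\cite{SdS08b} to decide
$k$-valuedness. Our branching is a simple case of the computation of weakest
preconditions as disjunctions of unifiers, found in the work of M\"uller-Olm,
R\"uthing and Seidl on program analysis~\cite{MRS05}. A closed family is
analogous to the linear hull of Bell and Smertnig~\cite{BS21}, an invariant
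finite union of subspaces from which they obtain unambiguous automata over
fields. Finally, we remove ambiguity as in Sch\"utzenberger's construction,
described in~\cite{Saka98}. What we add is the observation that
$k$-valuedness yields a closed family directly, and that such a family is
all the decomposition needs.

The size bound comes from counting the branches. It is
$2^{O(nk\log(k+1))}$, against $2^{O(hLk^4n^{k+4})}$ in~\cite{SdS08}, where
$h$ is the number of output letters and $L$ is the greatest length of the
output of a transition. It is thus single exponential in $k$ as well as in
$n$, and does not depend on $h$ or~$L$. An exponential in $n$ cannot be
avoided, even for $k=1$ and empty outputs~\cite{Leung98}.

\section{Preliminaries}
\label{s.prelim}

Alphabets are finite, $\ew$ is the empty word, and $k\geq1$. Functions may
be partial, and $s\sigma$ denotes the image of $s$ by $\sigma$.

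A \emph{transducer} from $A^*$ to $B^*$ is a finite automaton whose
transitions carry an input in $A^*$ and an output in $B^*$. We write
$p\tr{u}{w}q$ for a computation from $p$ to $q$ with input $u$ and output
$w$. The relation realised by a transducer consists of the labels of its
successful computations, and two transducers are \emph{equivalent} if they
realise the same relation. A transducer is \emph{unambiguous} if it has at
most one successful computation on each input word, and \emph{trim} if each
state lies on a successful computation.

In a \emph{real-time} transducer, the input of every transition is one
letter. So that the empty word may have any finite image, we give such a
transducer a finite set $I\subseteq B^*\times Q$ of \emph{initial arrows},
where $Q$ is the set of states. The arrow $(w,q)$ stands for a transition
with label $\ew\mid w$ from a hidden initial state to $q$. A computation is
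\emph{initial} if it begins with an initial arrow, and \emph{successful} if
it also ends in a final state.

We recall the standard way to make a transducer real-time when it has
finitely many outputs on each input. Trim it, and subdivide its transitions
so that each reads at most one letter. A cycle with empty input must have
empty output, so the computations with empty input have finitely many labels,
all obtained without cycles. Append these computations to the initial states
and to the transitions which read a letter. Then delete the old transitions
with empty input, and trim again.

From now on, $\Tc$ is a trim real-time transducer from $A^*$ to $B^*$, with a
set $Q$ of $n$ states, initial arrows $I$ and final states $T$.

\section{Closed families of patterns}
\label{s.patterns}

\subsection{Configurations and their instances}

Let $X=\{x_{q,i}\mid q\in Q,\ 1\leq i\leq k\}$ be a set of $kn$ new letters,
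called \emph{variables}. A \emph{configuration} is a finite subset $C$ of
$(X\cup B)^*\times Q$. It is a \emph{pattern} if all its words belong to
$XB^*$. For $v\in A^*$ we set
\begin{align*}
  C\cdot v &= \{(sw,q)\mid (s,p)\in C \text{ and } p\tr{v}{w}q
              \text{ in }\Tc\},\\
  \out(C)  &= \{s\mid (s,q)\in C \text{ for some } q\in T\}.
\end{align*}
Note that $(C\cdot u)\cdot v=C\cdot uv$. We say that $C$ \emph{passes} $v$ if
$\out(C\cdot v)$ has at most $k$ elements, and that it \emph{fails} $v$
otherwise. The set $I$ is a configuration, and $\Tc$ is $k$-valued exactly
when $I$ passes every word.

A \emph{substitution} is an endomorphism $\sigma$ of $(X\cup B)^*$ which
fixes the letters of $B$. The one which maps $x$ to $s$ and fixes the other
variables is written $[x:=s]$. The configuration
$C\sigma=\{(s\sigma,q)\mid(s,q)\in C\}$ is an \emph{instance} of $C$;
distinct elements of $C$ may have the same image in it. Since $\sigma$ fixes
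the outputs of $\Tc$, we have
\begin{equation}
  \label{e.commute}
  \out\bigl((C\sigma)\cdot v\bigr)=\bigl(\out(C\cdot v)\bigr)\sigma .
\end{equation}

\begin{definition}
  \label{d.closed}
  A finite family $\Fc$ of patterns is \emph{closed} if:
  \begin{itemize}
  \item[(i)] $I$ is an instance of a member of $\Fc$;
  \item[(ii)] for all $P\in\Fc$ and $a\in A$, $P\cdot a$ is an instance of a
    member of $\Fc$;
  \item[(iii)] for all $P\in\Fc$, $\out(P)$ has at most $k$ elements.
  \end{itemize}
\end{definition}

\begin{example}
  \label{x.closed}
  We add a state $r$ to the running example of~\cite{SdS08}. Let $p,q,r$ all
  be final, let $I=\{(\ew,p),(\ew,r)\}$, and take the transitions
  \[
    p\tr{a}{b}p,\qquad p\tr{a}{b^2}q,\qquad q\tr{a}{\ew}p,\qquad
    r\tr{a}{\ew}r.
  \]
  For $m>0$, the outputs on $a^m$ are $\ew$, $b^m$ and $b^{m+1}$. The patterns
  $P=\{(x,p),(y,r)\}$ and $P'=\{(x,p),(xb,q),(y,r)\}$ form a closed family for
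  $k=3$, as $P\cdot a=P'\cdot a=P'[x:=xb]$. The difference between the outputs
  at $p$ and at $r$ is unbounded, and neither pattern records it.
\end{example}

\subsection{The splitting of a pattern}

A pattern which fails a word is too general, and can be replaced by a few
more specific ones.

\begin{lemma}
  \label{l.split}
  Let $P$ be a pattern which fails a word $v$. One can compute at most $k^2$
  patterns, each an instance of $P$ with fewer variables than $P$, such that
  every instance of $P$ which passes $v$ is an instance of one of them.
\end{lemma}

\begin{proof}
  Choose $k+1$ distinct words in $\out(P\cdot v)$. Each is a variable of $P$
  followed by a word of $B^*$. For every pair of chosen words of the form
  $\{xs,\,yws\}$, with $x\neq y$ in $X$ and $w,s\in B^*$, take the pattern
  $P[x:=yw]$, from which $x$ has disappeared. (If $w=\ew$, either variable may
  serve as $x$.) This gives at most $\binom{k+1}{2}\leq k^2$ patterns.

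  Suppose that $P\sigma$ passes $v$. By~\eqref{e.commute}, two of the chosen
  words have the same image by $\sigma$, say $xs$ and $yt$ with $|s|\leq|t|$.
  From $(x\sigma)s=(y\sigma)t$ we get $t=ws$ and $x\sigma=(y\sigma)w$ for some
  $w\in B^*$. Here $x\neq y$, since otherwise $w=\ew$ and the two words
  coincide. So $P[x:=yw]$ is one of our patterns, and $x\sigma=(yw)\sigma$
  gives $P\sigma=(P[x:=yw])\sigma$.
\end{proof}

In Example~\ref{x.closed}, the pattern $\{(x,p),(z,q),(y,r)\}$ fails $a$, with
the four outputs $xb$, $xb^2$, $z$, $y$. The pair $\{z,xb\}$ produces $P'$.

\subsection{The closed family of a $k$-valued transducer}

\begin{proposition}
  \label{p.closed}
  If $\Tc$ is $k$-valued, one can compute a closed family of at most
  $(k^{2k}+1)^n$ patterns, each with at most $kn$ elements.
\end{proposition}

\begin{proof}
  We maintain a finite set $V\subseteq A^*$ and a finite list $\Fc$ of patterns
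  such that
  \begin{equation}
    \tag{$*$}
    \text{a configuration which passes all words of $V$ is an instance of a
    member of $\Fc$.}
  \end{equation}

  At the start, $V$ contains, for each state $q$, the input of one computation
  from $q$ to a final state, and $\Fc$ consists of the patterns
  \[
    G_R=\{(x_{q,i},q)\mid q\in R,\ 1\leq i\leq k\},\qquad R\subseteq Q.
  \]
  Distinct words remain distinct when the same word is appended to them.
  Hence a configuration which passes all words of $V$ has at most $k$ words at
  each state. It is then an instance of $G_R$, where $R$ is the set of states
  which occur in it, and $(*)$ holds.

  Now repeat the following step as long as possible:
  \begin{quote}
    if some $P\in\Fc$ fails some $v\in\{\ew\}\cup AV$, add $v$ to $V$ and
    replace $P$ by the patterns of Lemma~\ref{l.split}.
  \end{quote}
  By the lemma, this preserves $(*)$. Regard the new patterns as the children
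  of $P$. The tree which grows from $G_R$ has at most $k^2$ children per node.
  Its height is at most $k|R|$, since a child has fewer variables than its
  parent. No node is treated twice, so the process stops. The members of $\Fc$
  are then leaves, and their number is at most
  \[
    \sum_{R\subseteq Q}k^{2k|R|}=(k^{2k}+1)^n .
  \]
  Each is an instance of some $G_R$, and so has at most $kn$ elements.

  The final family is closed. As $\Tc$ is $k$-valued, $I$ passes every word,
  and $(*)$ gives~(i). Each $P\in\Fc$ passes all words of $AV$, so each
  $P\cdot a$ passes all words of $V$, and $(*)$ gives~(ii). Each $P\in\Fc$
  passes $\ew$, which is~(iii).
\end{proof}

\section{Decomposing a $k$-valued transducer}
\label{s.dec}

Let $\Tc$ be $k$-valued, and let $\Fc$ be the family of
Proposition~\ref{p.closed}. We first distribute the successful computations
of $\Tc$ among $k$ functional transducers. Deleting some of their transitions
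and final states will give Theorem~\ref{t.main}, and relabelling them will
give Theorem~\ref{t.morphic}.

\subsection{From a closed family to $k$ functional transducers}

By (i) and (ii), we can choose members $P_\ew$ and $P^a$ of $\Fc$, and
substitutions $\sigma_\ew$ and $\sigma_{P,a}$, such that
\begin{equation}
  \label{e.choice}
  I=P_\ew\,\sigma_\ew,\qquad
  P\cdot a=P^a\,\sigma_{P,a}\qquad(P\in\Fc,\ a\in A).
\end{equation}
A finite search finds them: if a configuration $C$ is the image of a pattern
by $\sigma$, then $\sigma$ maps each variable of this pattern to a prefix of a
word of $C$. We extend the notation to all input words by
\[
  P_{ua}=(P_u)^a,\qquad \sigma_{ua}=\sigma_{P_u,a}\,\sigma_u .
\]
We also number the words of each set $\out(P)$ from $1$ on. By (iii), no
number exceeds $k$.

\begin{definition}
  \label{d.U}
  For $1\leq j\leq k$, the real-time transducer $\Uc_j$ is given as follows.
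  \begin{itemize}
  \item Its states are the triples $(P,t,q)$ with $P\in\Fc$ and $(t,q)\in P$.
    We say that such a state lies \emph{over} $P$.
  \item Each state $(P_\ew,t,q)$ has one initial arrow, with output
    $t\sigma_\ew$.
  \item There is a transition $(P,s,p)\tr{a}{w}(P^a,t,q)$ between two states
    whenever $p\tr{a}{w}q$ is a transition of $\Tc$ and $t\sigma_{P,a}=sw$.
  \item The state $(P,t,q)$ is final if $q\in T$ and $t$ is the $j$-th word of
    $\out(P)$.
  \end{itemize}
\end{definition}

The $\Uc_j$ differ only in their final states, and have at most
$kn\,(k^{2k}+1)^n$ states. Keeping the last component of each state
\emph{projects} a successful computation of $\Uc_j$ on a successful
computation of $\Tc$ with the same label.

\begin{property}
  \label{py.output}
  If an initial computation of $\Uc_j$ has input $u$ and ends in $(P,t,q)$,
  then $P=P_u$ and its output is $t\sigma_u$.
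\end{property}

\begin{proof}
  This holds for initial arrows. If it holds for a computation with input $u$
  which ends in $(P_u,s,p)$, then a further transition
  $(P_u,s,p)\tr{a}{w}(P_{ua},t,q)$ brings the output to
  $(s\sigma_u)w=(sw)\sigma_u=t\sigma_{P_u,a}\,\sigma_u=t\sigma_{ua}$.
\end{proof}

\begin{proposition}
  \label{p.functional}
  Each $\Uc_j$ is functional, and every successful computation of $\Tc$ is the
  projection of a successful computation of some $\Uc_j$. In particular, the
  union of the $\Uc_j$ is equivalent to $\Tc$.
\end{proposition}

\begin{proof}
  By Property~\ref{py.output}, the only possible output of $\Uc_j$ on $u$ is
  $t\sigma_u$, where $t$ is the $j$-th word of $\out(P_u)$.

  We lift a successful computation of $\Tc$ from left to right,
  using~\eqref{e.choice}. Its initial arrow lifts because
  $I\subseteq P_\ew\sigma_\ew$. Suppose that the lift has reached $(P,s,p)$ and
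  that the next transition is $p\tr{a}{w}q$. Then
  $(sw,q)\in P\cdot a=P^a\sigma_{P,a}$, so some $(t,q)\in P^a$ satisfies
  $t\sigma_{P,a}=sw$, and the lift goes on to $(P^a,t,q)$. The last state
  $(P,t,q)$ of the lift has $q\in T$, hence $t\in\out(P)$, and it is final in
  one of the $\Uc_j$.
\end{proof}

\subsection{Making the transducers $\Uc_j$ unambiguous}

\begin{proof}[Proof of Theorem~\ref{t.main}]
  Let $P\in\Fc$ and $a\in A$. Since $P^a\sigma_{P,a}\subseteq P\cdot a$, each
  state over $P^a$ is entered by at least one transition with input $a$ from a
  state over $P$. Keep exactly one such transition for each choice of $P$, of
  $a$ and of a state over $P^a$. Moreover, if several final states of $\Uc_j$
  lie over the same pattern, let only one of them remain final. Call the
  result $\Zc_j$.

  Every initial computation with input $u$ ends over $P_u$. By induction on
  $u$, each state over $P_u$ is therefore the end of exactly one initial
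  computation of $\Zc_j$ with input $u$. Thus $\Zc_j$ has exactly one
  successful computation on $u$ if $\Uc_j$ has a final state over $P_u$, and
  otherwise neither transducer has any. So $\Zc_j$ is unambiguous and has the
  same domain as $\Uc_j$. Being a part of the functional transducer $\Uc_j$, it
  is equivalent to it. By Proposition~\ref{p.functional}, the union of
  $\Zc_1,\dots,\Zc_k$ is equivalent to $\Tc$.
\end{proof}

\begin{remark}
  The construction takes time polynomial in $M=(k^{2k}+1)^n$ and the size of
  $\Tc$. Indeed, there are at most $knM$ splitting steps. If $V$ starts with
  shortest words, the number and the lengths of its words thus stay at most
  $\ell=n+knM$. Let $L$ bound the lengths of the outputs of the transitions. A
  step takes the greatest length of a word in a pattern from $m$ to at most
  $2m+L\ell$, so these lengths never exceed $2^{kn}(1+L\ell)\leq M(1+L\ell)$.
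  To test a pattern on a word, it is enough to retain $k+1$ words per state
  after each letter. Finally, $I$ and each $P\cdot a$ have at most $k$ words
  per state, so matching one of them against a pattern leaves at most $k$
  candidates for each variable.
\end{remark}

\subsection{Decomposition along a morphism}

\begin{proof}[Proof of Theorem~\ref{t.morphic}]
  By Section~\ref{s.prelim}, we may take $\Sc$ trim and real-time. Applying
  $\theta$ to all its outputs gives a trim, real-time and $k$-valued transducer
  $\Tc$ with the same states. Build $\Uc_1,\dots,\Uc_k$ from $\Tc$. To obtain
  $\Sc_j$, replace each transition $(P,s,p)\tr{a}{w}(P^a,t,q)$ of $\Uc_j$ by
  the transitions $(P,s,p)\tr{a}{z}(P^a,t,q)$ such that $p\tr{a}{z}q$ is a
  transition of $\Sc$ and $z\theta=w$. Treat the initial arrows in the same
  way.

  Then $|\Sc_j|\theta=|\Uc_j|$ is a function, and $|\Sc_j|\subseteq|\Sc|$ by
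  projection. Conversely, let $c$ be a successful computation of $\Sc$. Its
  image in $\Tc$ lifts to a successful computation of some $\Uc_j$, by
  Proposition~\ref{p.functional}. Putting the outputs of $c$ back on this lift
  gives a successful computation of $\Sc_j$ with the same label as $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS21}
J.~Bell and D.~Smertnig.
Noncommutative rational P\'olya series.
\emph{Selecta Math.} 27, 2021. arXiv:1906.07271.

\bibitem{CK86}
K.~Culik~II and J.~Karhum\"aki.
The equivalence of finite valued transducers (on HDT0L languages) is decidable.
\emph{Theoret. Comput. Sci.} 47:71--84, 1986.

\bibitem{FGR14}
E.~Filiot, R.~Gentilini and J.-F.~Raskin.
Finite-valued weighted automata.
In \emph{FSTTCS 2014}, LIPIcs 29, 133--145.

\bibitem{FJLMPW25}
E.~Filiot, I.~Jecker, C.~L\"oding, A.~Muscholl, G.~Puppis and S.~Winter.
Finite-valued streaming string transducers.
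\emph{TheoretiCS}, 2025, article~1. arXiv:2405.08171.

\bibitem{GI83}
E.~Gurari and O.~Ibarra.
A note on finite-valued and finitely ambiguous transducers.
\emph{Math. Systems Theory} 16:61--66, 1983.

\bibitem{Leung98}
H.~Leung.
Separating exponentially ambiguous finite automata from polynomially ambiguous
finite automata.
\emph{SIAM J. Comput.} 27:1073--1082, 1998.

\bibitem{MRS05}
M.~M\"uller-Olm, O.~R\"uthing and H.~Seidl.
Checking Herbrand equalities and beyond.
In \emph{VMCAI 2005}, LNCS 3385, 79--96.

\bibitem{Saka98}
J.~Sakarovitch.
A construction on finite automata that has remained hidden.
\emph{Theoret. Comput. Sci.} 204:205--231, 1998.

\bibitem{Saka09}
J.~Sakarovitch.
\emph{Elements of Automata Theory}.
Cambridge University Press, 2009.

\bibitem{SdS08}
J.~Sakarovitch and R.~de~Souza.
On the decomposition of $k$-valued rational relations.
In \emph{STACS 2008}, LIPIcs 1, 621--632. arXiv:0802.2823.

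\bibitem{SdS08b}
J.~Sakarovitch and R.~de~Souza.
On the decidability of bounded valuedness for transducers.
In \emph{MFCS 2008}, LNCS 5162, 588--600.

\bibitem{SdS10}
J.~Sakarovitch and R.~de~Souza.
Lexicographic decomposition of $k$-valued transducers.
\emph{Theory Comput. Syst.} 47:758--785, 2010.

\bibitem{Weber96}
A.~Weber.
Decomposing a $k$-valued transducer into $k$ unambiguous ones.
\emph{RAIRO Inform. Th\'eor. Appl.} 30(5):379--413, 1996.

\end{thebibliography}

\end{document}
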